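\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homgr}{Homgr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\depth}{depth}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\om}{\omega}
\newcommand{\ia}{{\mathfrak a}}
\newcommand{\ip}{{\mathfrak p}}
\newcommand{\iq}{{\mathfrak q}}

\begin{document}

\title[A short proof of a duality theorem]{A short proof of a duality
theorem for generalized local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the duality theorem of Chardin and Divaani-Aazar
for generalized local cohomology over a graded Cohen-Macaulay algebra. The
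theorem follows from the duality between two bases of monomials by taking
two tensor products, and its two alternative hypotheses are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

Graded local duality, Suzuki's duality for generalized local cohomology and
the bigraded duality of Herzog and Rahimi were united in one theorem by
Chardin and Divaani-Aazar \cite{CDA}. This note gives a simpler proof of
that theorem. We begin with the notation it requires.

Let $k$ be a field and let $R=k[X_1,\ldots,X_m,Y_1,\ldots,Y_n]$ be graded by
an abelian group $\Gamma$, with homogeneous variables and with $k$ in degree
$0$. Let $S=k[x_1,\ldots,x_m,y_1,\ldots,y_n]$ be a graded quotient of $R$.
In either ring, $\ip$ is the ideal generated by the first set of variables
and $\iq$ the ideal generated by the second. Following \cite{CCHS}, the
grading is called \emph{sharp} ($\ip$-sharp, or equivalently $\iq$-sharp) if
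for each $\gamma\in\Gamma$ the equation
$$
\deg X^\alpha=\gamma+\deg Y^\beta
$$
has only finitely many solutions
$(\alpha,\beta)\in{\bf Z}_{\geq0}^m\times{\bf Z}_{\geq0}^n$.

Put $\om_R:=R[-\sigma]$, where $\sigma:=\deg(X_1\cdots X_mY_1\cdots Y_n)$,
and $c:=m+n-\dim S$. We take the Cohen-Macaulay property of $S$ in the sense
in which \cite{CDA} uses it, which includes equidimensionality:
$\Ext^j_R(S,\om_R)=0$ for $j\neq c$. The canonical module is then
$\om_S:=\Ext^c_R(S,\om_R)$. Rings that are not equidimensional are dealt
with in Remark \ref{equi}.

The graded dual $W^*={}^*\!\Hom(W,k)$ of a graded module $W$ has components
$(W^*)_\gamma=\Hom_k(W_{-\gamma},k)$. Herzog's generalized local cohomology
modules \cite{H} are
$H^i_\ia(M,N):=\varinjlim_t\Ext^i_S(M/\ia^tM,N)$.

The theorem to be proved is the following.

\begin{thm}[{\cite[1.1]{CDA}}]\label{main}
Suppose that $S$ is Cohen-Macaulay and sharply graded. Let $M$ and $N$ be
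finitely generated graded $S$-modules satisfying one of the conditions:

{\rm(a)} $M$ has finite projective dimension;

{\rm(b)} $N$ has finite projective dimension and $\Tor^S_j(M,\om_S)=0$ for
all $j>0$.

\noindent Then for every $i$ there is an isomorphism of graded $S$-modules
$$
H^i_\ip(M,N)\cong H^{\dim S-i}_\iq(N,M\otimes_S\om_S)^*.
$$
\end{thm}

Short proofs were already available in some special cases, and ours builds
on them.

(i) The case $M=N=S=R$ is a duality between monomials
\cite[1.3, 1.4]{CCHS}. It is our starting point, and we reprove it in Lemma
\ref{monomials}.

(ii) The case $M=S$ yields the spectral sequence of Herzog and Rahimi
\cite{HR}. For short proofs see \cite[1.5]{CCHS} and \cite[5.3]{CPU}.

(iii) The case $\iq=0$ is a graded form of Suzuki duality \cite{Su}, and
includes graded local duality. For standard gradings it is proved in
\cite[3.1]{CD} by tensoring $H^{\dim S}_\ip(S)\cong\om_S^*$ with the complex
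of homomorphisms between resolutions of $M$ and $N$. Our last step is
modelled on that argument. Over local rings, \cite[3.3]{MD} and \cite{FJMS}
derive versions of Suzuki duality from local duality for complexes.

The only proof of the full statement that we know of is the one in
\cite{CDA}. It resolves a complex of $S$-modules by a double complex of free
$R$-modules, checks the compatibility of the duality maps, and compares
spectral sequences. It then reduces (b) to (a), using biduality and a lemma
on the invariance of generalized local cohomology under $-\otimes_S\om_S$.

None of these steps is needed here. The argument in (iii) does not apply
directly because $S$ may have several nonzero modules $H^i_\ip(S)$, so we
keep the whole \v Cech complex instead. (Dualities between the two local
cohomology complexes of a graded ring also occur in Yeung's work on flips
\cite{Y}.) Tensoring (i) with $S$ gives the case $M=N=S$ as a statement
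about complexes, and a second tensor product gives the theorem. Both
products are computed by one formula, Lemma \ref{eval}, which is a form of
the classical Hom evaluation isomorphism.

\section{The duality theorem}

All modules are graded, and ``injective'', ``projective'' and ``flat'' refer
to the category of graded modules. Complexes are indexed cohomologically,
with $U\{j\}^i=U^{i+j}$ and $(U^*)^i=(U^{-i})^*$. The total complex of
homomorphisms is $\Homgr(U,V)$. Each of its terms will be a finite direct
sum in our applications, and the usual sign rule is understood.

We write $U\simeq V$ if $U$ and $V$ are joined by a chain of
quasi-isomorphisms. A complex whose only nonzero cohomology module is $H$,
in degree $j$, is $\simeq H\{-j\}$. Recall that $\Homgr(F,-)$ preserves
quasi-isomorphisms when $F$ is a projective resolution. We use two standard
facts on tensor products.

\smallskip
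(T1) If $U\simeq V$ are bounded above complexes of flat $R$-modules, then
$S\otimes_RU\simeq S\otimes_RV$ as complexes of $S$-modules. Indeed, both
compute the same derived tensor product.

(T2) If $U\simeq V$ are bounded complexes of $S$-modules and $L$ is any
complex of flat $S$-modules, then $L\otimes_SU\simeq L\otimes_SV$. Indeed,
after truncation the chain consists of bounded complexes. The cone of each
map in it is then bounded and exact, and stays exact when tensored with $L$.
\smallskip

Let $\C_\ip(W)$ and $\C_\iq(W)$ be the total \v Cech complexes of a module
or complex $W$ on the two sets of variables, and set
$$
\D(W):=\C_\iq(W)^*.
$$
Since localization and $(-)^*$ are exact, the functors $\C_\ip$, $\C_\iq$
and $\D$ preserve quasi-isomorphisms, and
$H^j(\D(W))=H^{-j}(\C_\iq(W))^*$. The grading is assumed sharp throughout.
We start with the polynomial ring.

\begin{lemma}\label{monomials}
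$\C_\ip(R)\simeq\D(\om_R)\{-m-n\}$.
\end{lemma}

\begin{proof}
The only cohomology modules of $\C_\ip(R)$ and $\C_\iq(\om_R)$ are
$A:=H^m_\ip(R)$ and $B:=H^n_\iq(\om_R)$, so it is enough to show that
$A\cong B^*$. Let $e$ be the generator of $\om_R$, of degree $\sigma$. Then
$A$ and $B$ have the $k$-bases
$$
a_{\alpha\beta}=X^{-\alpha-{\bf1}}Y^\beta
\quad\text{and}\quad
b_{\alpha\beta}=X^\alpha Y^{-\beta-{\bf1}}e
\qquad(\alpha,\beta\geq0).
$$
Let $\langle a,b\rangle$ be the coefficient of $X^{-\bf1}Y^{-\bf1}e$ in the
product $ab$. This pairing has degree $0$, satisfies
$\langle ra,b\rangle=\langle a,rb\rangle$ for $r\in R$, and makes the two
bases dual to each other. By sharpness, only finitely many
$b_{\alpha\beta}$ have a given degree. Hence $a\mapsto\langle a,-\rangle$ is
an isomorphism $A\to B^*$.
\end{proof}

\begin{lemma}\label{eval}
Let $T$ be $R$ or $S$. Let $U$ be a complex of finitely generated
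$T$-modules and $W$ a complex of $T$-modules, one of the two being a single
module. Then
$$
U\otimes_T\D(W)\cong\D(\Homgr_T(U,W)).
$$
\end{lemma}

\begin{proof}
First let $U$ and $W$ be modules. For a homogeneous $f\in T$, consider
$$
U\otimes_T(W_f)^*\longrightarrow(\Hom_T(U,W)_f)^*,\qquad
u\otimes\lambda\longmapsto\bigl(g/f^t\mapsto\lambda(g(u)/f^t)\bigr).
$$
This map is bijective when $U$ is free of finite rank, and both sides are
right exact in $U$. So it is bijective for every finitely generated $U$. It
is natural in $U$ and $W$ and commutes with further localization. Applied
termwise, with $f$ running over the products of variables that occur in
$\C_\iq$, it gives the isomorphism of complexes.
\end{proof}

\begin{cor}\label{ring}
If $S$ is Cohen-Macaulay, then $\C_\ip(S)\simeq\D(\om_S)\{-\dim S\}$ as
complexes of $S$-modules.
\end{cor}

\begin{proof}
Let $I$ be an injective resolution of $\om_R$ over $R$. By Lemma \ref{eval},
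the functor $U\mapsto U\otimes_R\D(I^j)\cong\D(\Hom_R(U,I^j))$ is termwise
exact on finitely generated modules. So $\D(I)$ is a bounded above complex
of flat $R$-modules, as is $\C_\ip(R)$. Lemma \ref{monomials} gives
$\C_\ip(R)\simeq\D(I)\{-m-n\}$. By (T1) and Lemma \ref{eval},
$$
\C_\ip(S)\simeq S\otimes_R\D(I)\{-m-n\}\cong\D(\Homgr_R(S,I))\{-m-n\}.
$$
The last isomorphism is $S$-linear because $R\to S$ is onto. The cohomology
of $\Homgr_R(S,I)$ is $\Ext_R^\bullet(S,\om_R)$, so
$\Homgr_R(S,I)\simeq\om_S\{-c\}$ over $S$. The right-hand side is therefore
$\simeq\D(\om_S)\{c-m-n\}$, and $c-m-n=-\dim S$.
\end{proof}

\begin{remark}\label{equi}
Without equidimensionality, the index $\dim S$ in Theorem \ref{main} can be
wrong. Take $S=k[x,y]/((x,y)\cap(xy-1))\cong k\times k[x,x^{-1}]$, with
$\deg x=1$ and $\deg y=-1$. Then $\dim S=1$ and $H^0_\ip(S)=k$, but
$H^1_\iq$ vanishes on all $S$-modules.

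Only the index needs correcting. If all local rings of $S$ are
Cohen-Macaulay, then $S$ is the product of the equidimensional graded rings
$S_j=R/\ann\Ext^j_R(S,R)$. At most one of them has $(\ip+\iq)S_j\neq S_j$.
By sharpness, the elements of degree $0$ in $k[X]$ and in $k[Y]$ are
constants, so the proper graded ideals of these two rings lie in $(X)$ and
$(Y)$. It follows that $\ip S_j=\iq S_j=S_j$ for all the other factors,
which thus contribute zero to both sides of the duality. Hence the theorem
holds for $S$ with $\dim S_{\ip+\iq}$ in place of $\dim S$, both sides being
zero if $\ip+\iq=S$.
\end{remark}

The next lemma records two classical facts (see \cite[2.12]{CD} and
\cite[4.5]{Su}), whose usual proofs we include.

\begin{lemma}\label{classical}
Let $M$ and $N$ be finitely generated $S$-modules, and let $F$ be a
resolution of $M$ by finitely generated projective modules.

{\rm(i)} For $\ia=\ip$ or $\iq$, one has
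$H^i_\ia(M,N)\cong H^i(\C_\ia(\Homgr_S(F,N)))$.

{\rm(ii)} If $S$ is Cohen-Macaulay and $M$ has finite projective dimension,
then $\Tor_j^S(M,\om_S)=0$ for $j>0$.
\end{lemma}

\begin{proof}
(i) Let $E$ be an injective resolution of $N$. Its $\ia$-torsion subcomplex
$E'$ consists of injective modules, and $E'\to\C_\ia(E)$ is a
quasi-isomorphism. By definition, $H^i_\ia(M,N)$ is the cohomology of
$\Homgr_S(M,E')$, and
$$
\Homgr_S(M,E')\simeq\Homgr_S(F,E')\simeq\Homgr_S(F,\C_\ia(N))
\cong\C_\ia(\Homgr_S(F,N)).
$$

(ii) Suppose not, and localize at a minimal prime of the support of
$\bigoplus_{j>0}\Tor^S_j(M,\om_S)$, so that this module is nonzero of finite
length. Now $M$ has a free resolution $P$ of length at most
$\depth S=\depth\om_S$, by the Auslander-Buchsbaum formula and
\cite[3.3.7]{BH}. The acyclicity lemma \cite[1.8]{PS} says that a finite
complex $K_s\to\cdots\to K_0$ of finitely generated modules over a
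Noetherian local ring is acyclic if, for all $j>0$, $\depth K_j\geq j$ and
$H_j(K)$ has finite length. So $P\otimes\om_S$ is acyclic, a contradiction.
\end{proof}

\begin{thm}
Suppose that $S$ is Cohen-Macaulay and sharply graded, of dimension $d$, and
that the finitely generated graded $S$-modules $M$ and $N$ satisfy condition
{\rm(a)} or {\rm(b)} of Theorem \ref{main}. Then, for every $i$,
$$
H^i_\ip(M,N)\cong H^{d-i}_\iq(N,M\otimes_S\om_S)^*.
$$
\end{thm}

\begin{proof}
Under either condition we can choose resolutions $F\to M$ and $G\to N$ by
finitely generated projective modules, one of which has finite length.
Moreover $F\otimes_S\om_S$ resolves $M\otimes_S\om_S$, by hypothesis or by
Lemma \ref{classical}(ii).

The complex $L:=\Homgr_S(F,G)$ consists of finitely generated projective
modules, and $L\simeq\Homgr_S(F,N)$. The natural isomorphisms
$\Hom_S(\Hom_S(F^p,G^q),\om_S)\cong\Hom_S(G^q,F^p\otimes_S\om_S)$ give
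$$
\Homgr_S(L,\om_S)\cong\Homgr_S(G,F\otimes_S\om_S)
\simeq\Homgr_S(G,M\otimes_S\om_S).
$$
Therefore
\begin{align*}
\C_\ip(\Homgr_S(F,N))
&\simeq L\otimes_S\C_\ip(S)\\
&\simeq L\otimes_S\D(\om_S)\{-d\}
  &&\text{by Corollary \ref{ring} and (T2)}\\
&\cong\D(\Homgr_S(L,\om_S))\{-d\}
  &&\text{by Lemma \ref{eval}}\\
&\simeq\D(\Homgr_S(G,M\otimes_S\om_S))\{-d\}.
\end{align*}
By Lemma \ref{classical}(i), the $i$-th cohomology module of the first
complex is $H^i_\ip(M,N)$, and that of the last is
$H^{d-i}_\iq(N,M\otimes_S\om_S)^*$.
\end{proof}

\end{document}
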